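\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}^n}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of the weighted norm inequalities for multilinear operators with rough kernels, with applications to multilinear Fourier multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a multilinear operator which satisfies an unweighted weak type estimate and whose kernel is regular in an integral sense. Bui and Duong proved that $T$ and its commutators with BMO functions are bounded on products of Lebesgue spaces with multiple weights. We give a short proof of these results for the full range of exponents and weights. It rests on one lemma, proved by a single selection of dyadic cubes: a function which stays within $G(x)$ of a constant on most of every cube is controlled by $G$ in weighted $L^p$. The proof uses no sharp maximal function, sparse family, duality or reverse H\"older inequality. As an application, we recover the weighted estimates for multilinear Fourier multipliers of limited smoothness.
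\end{abstract}

\tableofcontents

\section{Introduction}

Multilinear singular integrals go back to Coifman and Meyer \cite{CM}. Their Calder\'on--Zygmund theory was developed in \cite{GT}, and the natural class of weights for them was found in \cite{LOPTG}. Bui and Duong \cite{BD} extended the weighted theory to operators whose kernels need not satisfy any pointwise estimate. See \cite{LS, BCDH, Li} for later work on such operators.

The aim of this paper is to give a simpler proof of the results of \cite{BD}. Let $T:\mathcal{S}(\RR)\times\cdots\times\mathcal{S}(\RR)\to\mathcal{S}'(\RR)$ be an $m$-linear operator with a kernel $K$, that is,
\begin{equation}\label{kernel}
T(\vec f)(x)=\int_{(\RR)^m}K(x,\vec y)\prod_{j=1}^m f_j(y_j)\,d\vec y
\qquad\text{for } x\notin\bigcap_{j=1}^m {\rm supp}\,f_j .
\end{equation}
For a ball $B$, put $S_0(B)=B$ and $S_j(B)=2^jB\setminus 2^{j-1}B$ for $j\geq1$. The hypotheses of \cite{BD} are the following, for some fixed $p_0\geq1$.

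\begin{description}
\item[(H1)] $T$ is bounded from $L^{r_1}\times\cdots\times L^{r_m}$ to $L^{r,\infty}$ whenever $p_0\leq r_j<\infty$ and $1/r=\sum_j 1/r_j$.
\item[(H2)] There is $\delta>n/p_0$ such that, for every ball $B$, all $x,z\in\frac12B$ and all $j_1,\ldots,j_m\geq0$ with $k:=\max_i j_i\geq1$,
\[
\|K(x,\cdot)-K(z,\cdot)\|_{L^{p_0'}(S_{j_1}(B)\times\cdots\times S_{j_m}(B))}
\leq C\,\frac{|x-z|^{m(\delta-n/p_0)}}{|B|^{m\delta/n}}\,2^{-m\delta k}.
\]
\end{description}
We use (H1) only with $r_1=\cdots=r_m=p_0$. The main theorem of \cite{BD}, which is Theorem \ref{main} below, says that $T$ maps $L^{p_1}(w_1)\times\cdots\times L^{p_m}(w_m)$ into $L^p(v_{\vec w})$ whenever $p_0<p_j<\infty$ and $\vec w\in A_{\vec P/p_0}$.

Two methods of proof are known to us. The method of \cite{BD} passes through the weighted Fefferman--Stein inequality, whose left side must first be known to be finite. It also uses the theory of multiple weights of \cite{LOPTG}, which is built on the reverse H\"older inequality. For commutators it needs in addition the John--Nirenberg theorem and the openness of the weight classes. The second method is sparse domination \cite{BCDH, Li}, in its shortest form due to Lerner and Ombrosi \cite{LO}; see also \cite{LLO}. There one iterates a Calder\'on--Zygmund decomposition to build a sparse family, passes to several dyadic grids, and then proves a weighted bound for sparse operators, by separate arguments for $p\leq1$ and $p>1$ \cite{LMS}. Commutators require a further argument. This method also gives good dependence on the weight constant, which is not part of the theorem of \cite{BD} and which we do not pursue.

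Our proof has no iteration and treats all $p$ at once. Suppose that on every cube there is a constant which lies between two functions $U$ and $V$ on most of that cube. One selection of dyadic cubes then shows that the level set $\{U>\lambda\}$ is no larger, up to a constant factor, than the layer $\{U\leq\lambda<V\}$. This comparison uses only the property of the weights which follows directly from H\"older's inequality, namely that large subsets of a cube have large weight. Integration in $\lambda$ gives Lemma \ref{key}. The lemma applies directly to $T$ and to its commutators, and it contains the John--Nirenberg estimate that the latter require. Apart from elementary inequalities, Sections 2 and 3 quote only Lebesgue's density theorem and the Hardy--Littlewood maximal theorem for doubling measures.

Several ingredients have a history. Measuring oscillation off a small exceptional set is an idea of John and Str\"omberg \cite{Str}. The closest results to Lemma \ref{key} that we know are the inequalities for the local sharp maximal function in \cite{JT, L1, PT}; percentiles of a majorant are used in \cite{CLR}. The comparison with a layer is a relative of the good-$\lambda$ inequalities of \cite{CF} and, more closely, of their rearranged form in \cite{BK}. What we add is the formulation with a pointwise majorant, its direct proof, and the resulting shortcut. The composition of two weighted maximal operators in Proposition \ref{max} is Lerner's device \cite{L2}, adapted in \cite{DLP} to the case $p_1=\cdots=p_m$. The use of H\"older's inequality in Lemma \ref{weights} is as in \cite{LOPTG, LMS}. The splitting in Theorem \ref{local} and the kernel computation in Proposition \ref{H2} are the standard ones \cite{LOPTG, BD}.

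The paper is organized as follows. Section 2 contains the lemma and the facts on multiple weights. In Section 3 we prove the weighted estimates for $T$ and for its commutators. Section 4 deals with Fourier multipliers.

\section{Oscillation on cubes and weighted estimates}

Cubes have sides parallel to the axes. It makes no difference whether the weight classes and BMO are defined with cubes or with balls. A weight is a measurable function which is positive and finite almost everywhere. We write
\[
\sigma(E)=\int_E\sigma,\qquad f_Q=\frac1{|Q|}\int_Qf,\qquad
\av{f}_Q=\Big(\frac1{|Q|}\int_Q|f|^{p_0}\Big)^{1/p_0}.
\]
Constants $C$ may depend on $n$, $m$, the exponents, the operator and the constants of the weights.

\subsection{A lemma on level sets}

We say that a locally integrable weight $\sigma$ belongs to $A_\infty$ if for each $\alpha\in(0,1)$ there is $\beta>0$ such that, for all cubes $Q$,
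\begin{equation}\label{Ainf}
E\subset Q,\quad |E|\geq\alpha|Q|\quad\Longrightarrow\quad \sigma(E)\geq\beta\sigma(Q).
\end{equation}
No other description of $A_\infty$ will be needed. The set $E=\{x\in Q:\sigma(x)<\beta\sigma_Q\}$ has $\sigma(E)<\beta\sigma(Q)$, and therefore
\begin{equation}\label{lower}
|\{x\in Q:\sigma(x)<\beta\sigma_Q\}|<\alpha|Q|.
\end{equation}
Also, (\ref{Ainf}) with $\alpha=2^{-n}$ shows that $\sigma\,dx$ is doubling. Hence the maximal operator
\[
M_\sigma f(x)=\sup_{Q\ni x}\frac1{\sigma(Q)}\int_Q|f|\sigma
\]
is bounded on $L^t(\sigma)$ for $1<t<\infty$; see \cite[Chapter I, \S3]{Ste}.

Put $\eta=2^{-n-2}$. A property holds \emph{on most of} $Q$ if it fails on a subset of $Q$ of measure at most $\eta|Q|$. The dyadic subcubes of a cube $Q_0$ are $Q_0$ and the cubes obtained from it by repeated bisection.

\begin{lem}\label{key}
Let $\sigma\in A_\infty$ and $0<p<\infty$, and let $F$ and $G\geq0$ be measurable functions on a cube $Q_0$. Suppose that for each dyadic subcube $Q$ of $Q_0$ there is a number $c_Q$ such that
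\[
|F(x)-c_Q|\leq G(x)\quad\text{on most of }Q,
\]
and that $c_{Q_0}=0$. Then
\[
\int_{Q_0}|F|^p\sigma\leq C\int_{Q_0}G^p\sigma,
\]
where $C$ depends only on $p$ and on the number $\beta$ given by (\ref{Ainf}) for $\alpha=1/2$.
\end{lem}
\emph{Proof:} The hypothesis persists if $F$ and $c_Q$ are replaced by $\min(|F|,N)$ and $\min(|c_Q|,N)$. By monotone convergence we may thus assume that $0\leq F\leq N$ and $c_Q\geq0$. Put $U=\max(F-G,0)$ and $V=F+G$, so that
\[
U\leq c_Q\leq V\quad\text{on most of }Q.
\]

Fix $\lambda>0$, and let $Q_i$ be the maximal dyadic subcubes with $c_{Q_i}>\lambda$. These disjoint cubes cover almost all of $\{U>\lambda\}$. Indeed, a small dyadic cube $Q$ containing a density point of this set contains a point at which $\lambda<U\leq c_Q$. Since $c_{Q_0}=0$, each $Q_i$ has a parent $\widehat Q_i$, and
\[
U\leq c_{\widehat Q_i}\leq\lambda<c_{Q_i}\leq V
\]
on $Q_i$, apart from a set of measure at most $(2^n+1)\eta|Q_i|\leq|Q_i|/2$. By (\ref{Ainf}),
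\[
\beta\,\sigma(\{U>\lambda\})\leq\beta\sum_i\sigma(Q_i)\leq\sigma(\{U\leq\lambda<V\}).
\]
Multiplying by $p\lambda^{p-1}$ and integrating in $\lambda$, we get
\begin{equation}\label{layer}
\beta\int_{Q_0}U^p\sigma\leq\int_{Q_0}(V^p-U^p)\,\sigma .
\end{equation}
Now $V\leq U+2G$. Let $(1+\tau)^p=1+\beta/2$. Separating the cases $2G\leq\tau U$ and $2G>\tau U$, we see that $V^p-U^p\leq\frac\beta2U^p+CG^p$. As $U$ is bounded, the first term can be absorbed in the left side of (\ref{layer}). Since $F\leq U+G$, the lemma follows. \qed

\subsection{Multiple weights}

Let $p_0<p_1,\ldots,p_m<\infty$, $\vec P=(p_1,\ldots,p_m)$ and $1/p=\sum_j1/p_j$. Put $q_j=p_j/p_0$ and $q=p/p_0$. The following class comes from \cite{LOPTG}.

\begin{defn}
Given weights $\vec w=(w_1,\ldots,w_m)$, set
\[
v=v_{\vec w}=\prod_{j=1}^mw_j^{p/p_j},\qquad \sigma_j=w_j^{1-q_j'}.
\]
Then $\vec w\in A_{\vec P/p_0}$ means that
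$\sup_Q\,(v_Q)^{1/q}\prod_{j=1}^m\big((\sigma_j)_Q\big)^{1/q_j'}<\infty$.
\end{defn}

\begin{lem}\label{weights}
If $\vec w\in A_{\vec P/p_0}$, then $v,\sigma_1,\ldots,\sigma_m\in A_\infty$.
\end{lem}
\emph{Proof:} Put $\sigma_0=v$, $\theta_0=1/(mq)$ and $\theta_j=1/(mq_j')$ for $j\geq1$. With $j$ running from $0$ to $m$, we have $\sum\theta_j=1$, $\prod\sigma_j^{\theta_j}=1$ and $\prod\sigma_j(Q)^{\theta_j}\leq C|Q|$. For $E\subset Q$ and each $i$, H\"older's inequality gives
\[
|E|\leq\prod_{j=0}^m\sigma_j(E)^{\theta_j}\leq C|Q|\Big(\frac{\sigma_i(E)}{\sigma_i(Q)}\Big)^{\theta_i}.
\]
This implies (\ref{Ainf}). \qed

Define $\MM(\vec f)(x)=\sup_{Q\ni x}\prod_{j=1}^m\av{f_j}_Q$. The next estimate is known from \cite{LOPTG}; here is a direct proof.

\begin{prop}\label{max}
If $\vec w\in A_{\vec P/p_0}$, then $\|\MM(\vec f)\|_{L^p(v)}\leq C\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}$.
\end{prop}
\emph{Proof:} Let $g_j=M_{\sigma_j}(|f_j|^{p_0}/\sigma_j)$. Since $\sigma_j^{q_j}w_j=\sigma_j$, the definition and the boundedness of $M_{\sigma_j}$ give
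\begin{equation}\label{gj}
\av{f_j}_Q^{p_0}\leq(\sigma_j)_Q\,g_j\ \text{ on every cube }Q,
\qquad \int g_j^{q_j}\sigma_j\leq C\int|f_j|^{p_j}w_j .
\end{equation}
Put $H=\prod_j(\sigma_jg_j)^{1/p_0}$. By (\ref{lower}) with $\alpha=1/(2m)$, each cube $Q$ has a subset $E$ with $|E|\geq|Q|/2$ on which $(\sigma_j)_Q\leq C\sigma_j$ for all $j$. Thus $\prod_j\av{f_j}_Q\leq CH$ on $E$. Since $v(Q)\leq Cv(E)$, for $x\in Q$ we have
\[
\prod_{j=1}^m\av{f_j}_Q^{p/2}\leq\frac C{v(E)}\int_EH^{p/2}v\leq CM_v(H^{p/2})(x).
\]
The boundedness of $M_v$ on $L^2(v)$ and H\"older's inequality now yield
\[
\int\MM(\vec f)^pv\leq C\int H^pv=C\int\prod_{j=1}^m(g_j^{q_j}\sigma_j)^{p/p_j}
\leq C\prod_{j=1}^m\Big(\int g_j^{q_j}\sigma_j\Big)^{p/p_j},
\]
and we conclude by (\ref{gj}). \qed

\section{Main results}

By (H1), $T$ extends continuously to $(L^{p_0})^m$. As usual, we prove the weighted inequalities for bounded functions $f_j$ with compact support; see Remark \ref{ext} for the general case.

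\subsection{Weighted estimates for the operator}

We first check the hypothesis of Lemma \ref{key}. Put $\gamma=m(\delta-n/p_0)>0$, $Q^*=4\sqrt n\,Q$ and
\[
\Lambda_Q(\vec f)=\sum_{k\geq0}2^{-k\gamma/2}\prod_{j=1}^m\av{f_j}_{2^kQ^*}.
\]

\begin{thm}\label{local}
Assume (H1) and (H2), and let $f_1,\ldots,f_m\in L^{p_0}$. For each cube $Q$ there is a number $c_Q$ such that
\[
\big|\{x\in Q:|T(\vec f)(x)-c_Q|>C\Lambda_Q(\vec f)\}\big|\leq\tfrac12\eta|Q|.
\]
If all the $f_j$ are supported in $Q$, one can take $c_Q=0$.
\end{thm}
\emph{Proof:} Let $B$ be the largest open ball in $Q^*$, so that $Q\subset\frac12B$. Write
\[
T(\vec f)=T(\vec f\chi_B)+R,\qquad \vec f\chi_B=(f_1\chi_B,\ldots,f_m\chi_B).
\]
Since $\prod_j\|f_j\chi_B\|_{L^{p_0}}\leq C|Q|^{m/p_0}\Lambda_Q(\vec f)$, (H1) shows that $|T(\vec f\chi_B)|\leq C\Lambda_Q(\vec f)$ off a set of measure $\frac12\eta|Q|$, if $C$ is large. It remains to prove that
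\begin{equation}\label{far}
|R(x)-R(z)|\leq C\Lambda_Q(\vec f)
\end{equation}
for all $x,z\in Q$ outside a null set. We then take $c_Q=R(z)$ for one such $z$. If the $f_j$ are supported in $Q$, then $R=0$.

Both $R$ (in measure) and $\Lambda_Q(\vec f)$ depend continuously on $\vec f\in(L^{p_0})^m$. So we may assume that $f_j\in C_c^\infty(\RR\setminus\partial B)$. Then $R$ is a sum of terms in which $T$ acts on Schwartz functions, at least one of them supported outside $B$. By (\ref{kernel}),
\[
R(x)-R(z)=\int_{(\RR)^m\setminus B^m}\big(K(x,\vec y)-K(z,\vec y)\big)\prod_{j=1}^mf_j(y_j)\,d\vec y .
\]
The domain is the union of the sets $S_{j_1}(B)\times\cdots\times S_{j_m}(B)$ with $k=\max_ij_i\geq1$, and there are at most $(k+1)^m$ of them for each $k$. By H\"older's inequality and (H2), each contributes at most
\[
C|B|^{-m/p_0}2^{-m\delta k}\prod_{j=1}^m\|f_j\|_{L^{p_0}(2^kB)}\leq C2^{-k\gamma}\prod_{j=1}^m\av{f_j}_{2^kQ^*}.
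\]
Summation gives (\ref{far}). \qed

We can now prove the main theorem, \cite[Theorem 3.2]{BD}.

\begin{thm}\label{main}
Assume (H1) and (H2). Let $p_0<p_1,\ldots,p_m<\infty$, $1/p=\sum_j1/p_j$ and $\vec w\in A_{\vec P/p_0}$. Then
\[
\|T(\vec f)\|_{L^p(v_{\vec w})}\leq C\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.
\]
\end{thm}
\emph{Proof:} Let $Q_0$ be a cube containing the supports of the $f_j$. On any cube $Q$ we have $\Lambda_Q(\vec f)\leq C\MM(\vec f)$. By Theorem \ref{local} and Lemma \ref{weights}, Lemma \ref{key} applies with $F=T(\vec f)$, $G=C\MM(\vec f)$ and $\sigma=v$. Hence
\[
\int_{Q_0}|T(\vec f)|^pv\leq C\int\MM(\vec f)^pv .
\]
Let $Q_0$ increase to $\RR$ and use Proposition \ref{max}. \qed

\subsection{Weighted estimates for commutators with BMO functions}

Let $\|b\|_{BMO}=\sup_Q(|b-b_Q|)_Q$. For $\vec b\in BMO^m$, put $\|\vec b\|_{BMO}=\max_j\|b_j\|_{BMO}$ and
\[
T_{\vec b}(\vec f)=\sum_{j=1}^m\big(b_jT(\vec f)-T(f_1,\ldots,b_jf_j,\ldots,f_m)\big).
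\]
By Chebyshev's inequality, $|b-b_Q|\leq\|b\|_{BMO}/\eta$ on most of $Q$. Lemma \ref{key} with $F=b-b_{Q_0}$, $c_Q=b_Q-b_{Q_0}$ and constant $G$ therefore gives the weighted John--Nirenberg estimate of \cite{MW}:
\begin{equation}\label{JN}
\int_{Q_0}|b-b_{Q_0}|^t\sigma\leq C\|b\|_{BMO}^t\,\sigma(Q_0)\qquad(\sigma\in A_\infty,\ 0<t<\infty).
\end{equation}
In particular $b\in L^{p_0}_{\rm loc}$, so $T_{\vec b}(\vec f)$ is defined for our functions $f_j$.

\begin{prop}\label{maxb}
Let $\|b\|_{BMO}\leq1$. Then Proposition \ref{max} also holds for
\[
\MM_b(\vec f)(x)=\sup_{Q\ni x}\ \av{(1+|b-b_Q|)f_1}_Q\prod_{j=2}^m\av{f_j}_Q .
\]
\end{prop}
\emph{Proof:} Fix $1<r<q_1$ and put $u=|f_1|^{p_0}/\sigma_1$. By H\"older's inequality and (\ref{JN}), on any cube $Q$ we have
\[
\av{(1+|b-b_Q|)f_1}_Q^{p_0}=\frac{(\sigma_1)_Q}{\sigma_1(Q)}\int_Q(1+|b-b_Q|)^{p_0}u\,\sigma_1
\leq(\sigma_1)_Q\,g_1,
\]
where now $g_1=C\,(M_{\sigma_1}(u^r))^{1/r}$. Since $q_1/r>1$, this $g_1$ also satisfies the second inequality in (\ref{gj}). The rest of the proof of Proposition \ref{max} uses nothing else about $f_1$ and $g_1$. \qed

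The following is \cite[Theorem 3.4]{BD}.

\begin{thm}\label{comm}
Under the hypotheses of Theorem \ref{main}, for every $\vec b\in BMO^m$,
\[
\|T_{\vec b}(\vec f)\|_{L^p(v_{\vec w})}\leq C\|\vec b\|_{BMO}\prod_{j=1}^m\|f_j\|_{L^{p_j}(w_j)}.
\]
\end{thm}
\emph{Proof:} By symmetry and homogeneity, it is enough to estimate $F=bT(\vec f)-T(bf_1,f_2,\ldots,f_m)$ when $\|b\|_{BMO}\leq1$. For any cube $Q$,
\[
F=(b-b_Q)T(\vec f)-T(\vec h),\qquad \vec h=((b-b_Q)f_1,f_2,\ldots,f_m).
\]
Comparing averages over successive dilates gives $|b_Q-b_{2^kQ^*}|\leq C(k+1)$. Hence
\[
|b-b_Q|\leq C(k+1)(1+|b-b_{2^kQ^*}|),
\]
and so $\Lambda_Q(\vec h)\leq C\MM_b(\vec f)$ on $Q$. Moreover $|b-b_Q|\leq2/\eta$ off a subset of $Q$ of measure at most $\frac12\eta|Q|$. Applying Theorem \ref{local} to $\vec h$, we find a number $c_Q$ with
\[
|F-c_Q|\leq G:=C|T(\vec f)|+C\MM_b(\vec f)\quad\text{on most of }Q,
\]
and $c_Q=0$ if $Q$ contains the supports of the $f_j$. As before, Lemma \ref{key} gives $\|F\|_{L^p(v)}\leq C\|G\|_{L^p(v)}$. Theorem \ref{main} and Proposition \ref{maxb} finish the proof. \qed

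\begin{rem}\label{ext}
{\rm The bounded compactly supported functions in $L^{p_j}(w_j)$ are dense in that space, so $T$ and $T_{\vec b}$ extend to $\prod_jL^{p_j}(w_j)$ with the same bounds. The extensions agree with the original operators on Schwartz functions in $\prod_jL^{p_j}(w_j)$. Indeed, the truncations of $f_j$ to large balls then converge in $L^{p_j}(w_j)$ and in $L^{p_0}$, and their products with $b_j$ converge in $L^{p_0}$.}
\end{rem}

\section{Application to multilinear Fourier multipliers}

As in \cite{BD}, we consider the bilinear case. Let $s$ be an integer, and let $\fm\in C^s(\mathbb{R}^{2n}\setminus\{0\})$ satisfy
\begin{equation}\label{mih}
|\partial^\alpha\fm(\xi)|\leq C|\xi|^{-|\alpha|}\qquad\text{for }|\alpha|\leq s,\quad \xi=(\xi_1,\xi_2)\neq0 .
\end{equation}
For $f_1,f_2\in\mathcal{S}(\RR)$, put
\[
T_\fm(f_1,f_2)(x)=\frac1{(2\pi)^{2n}}\int_{\mathbb{R}^{2n}}e^{ix\cdot(\xi_1+\xi_2)}\fm(\xi)\hat f_1(\xi_1)\hat f_2(\xi_2)\,d\xi .
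\]
Unweighted bounds for $T_\fm$ were obtained for large $s$ in \cite{CM, GT}. Tomita \cite{T} showed that $s\geq n+1$ is enough when $p>1$. Grafakos and Si \cite[Theorem 1.1]{GS} reached $p\leq1$. We quote their unweighted theorem in the form in which it is used in \cite{BD, LS}.

\begin{thm}\label{GSthm}
Let (\ref{mih}) hold with $n+1\leq s\leq2n$. If $2n/s<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$, then $T_\fm$ is bounded from $L^{p_1}\times L^{p_2}$ to $L^p$.
\end{thm}

We shall deduce its weighted version, \cite[Theorem 4.2]{BD}.

\begin{thm}\label{mult}
Let (\ref{mih}) hold with $n+1\leq s\leq2n$, and put $r_0=2n/s$. Let $r_0<p_1,p_2<\infty$, $1/p=1/p_1+1/p_2$ and $\vec w\in A_{\vec P/r_0}$. Then
\begin{itemize}
\item[(a)] $\|T_\fm(f_1,f_2)\|_{L^p(v_{\vec w})}\leq C\|f_1\|_{L^{p_1}(w_1)}\|f_2\|_{L^{p_2}(w_2)}$;
\item[(b)] $\|(T_\fm)_{\vec b}(f_1,f_2)\|_{L^p(v_{\vec w})}\leq C\|\vec b\|_{BMO}\|f_1\|_{L^{p_1}(w_1)}\|f_2\|_{L^{p_2}(w_2)}$ for $\vec b\in BMO^2$.
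\end{itemize}
\end{thm}

We begin with the kernel, following \cite{BD, LS}.

\begin{prop}\label{H2}
Let (\ref{mih}) hold. Suppose that $1<p_0\leq2$ and that $\gamma=s-2n/p_0$ lies in $(0,1)$. Then $T_\fm$ has a kernel which satisfies (H2) with $\delta=s/2$.
\end{prop}
\emph{Proof:} Take a smooth $\Psi$ supported in $\{1/2\leq|\xi|\leq2\}$ with $\sum_{l\in\mathbb{Z}}\Psi(2^{-l}\xi)=1$ for $\xi\neq0$. Let $\fm_l=\fm\,\Psi(2^{-l}\cdot)$, and let $\kappa_l$ be its inverse Fourier transform. The support of $\fm_l$ has measure at most $C2^{2nl}$. For $|\alpha|\leq s$ and $h\in\mathbb{R}^{2n}$ with $2^l|h|\leq1$, Leibniz's rule gives
\[
|\partial^\alpha\fm_l|\leq C2^{-l|\alpha|},\qquad
\big|\partial^\alpha\big[(e^{ih\cdot\xi}-1)\fm_l\big]\big|\leq C2^l|h|\,2^{-l|\alpha|}.
\]
By the Hausdorff--Young inequality, $\|\kappa_l\|_{L^{p_0'}}\leq C2^{2nl/p_0}$ and
\begin{align}
\big\||u|^s\kappa_l(u)\big\|_{L^{p_0'}}&\leq C2^{-l\gamma},\label{high}\\
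\big\||u|^s(\kappa_l(u+h)-\kappa_l(u))\big\|_{L^{p_0'}}&\leq C|h|\,2^{l(1-\gamma)}\qquad(2^l|h|\leq1).\label{low}
\end{align}
Thus $\kappa=\sum_l\kappa_l$ converges in $L^{p_0'}(\{|u|>\varepsilon\})$ for every $\varepsilon>0$. If $x\notin{\rm supp}\,f_1\cap{\rm supp}\,f_2$, then $f_1(x-u_1)f_2(x-u_2)$ vanishes near $u=0$. Since $T_\fm(\vec f)=\sum_lT_{\fm_l}(\vec f)$ pointwise, (\ref{kernel}) holds with $K(x,\vec y)=\kappa(x-y_1,x-y_2)$.

Let $B$ have radius $\rho$, let $x,z\in\frac12B$ be distinct, and let $\vec y\in S_{j_1}(B)\times S_{j_2}(B)$ with $k=\max(j_1,j_2)\geq1$. Put $u=(z-y_1,z-y_2)$ and $h=(x-z,x-z)$. Both $|u|$ and $|u+h|$ are at least $2^{k-2}\rho$. By (\ref{high}) and (\ref{low}), the norm in (H2) is at most
\[
C(2^k\rho)^{-s}\Big(\sum_{2^l|h|>1}2^{-l\gamma}+|h|\sum_{2^l|h|\leq1}2^{l(1-\gamma)}\Big)
\leq C\frac{|x-z|^\gamma}{|B|^{s/n}}\,2^{-sk},
\]
as required. \qed

To pass from $r_0$ to some $p_0>r_0$ we need, for the first time, the reverse H\"older inequality of \cite{CF}. It is another consequence of Lemma \ref{key}.

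\begin{lem}\label{RH}
If $\sigma\in A_\infty$, there is $\varepsilon>0$ such that $(\sigma^{1+\varepsilon})_{Q_0}\leq2(\sigma_{Q_0})^{1+\varepsilon}$ for all cubes $Q_0$.
\end{lem}
\emph{Proof:} By (\ref{lower}) and Chebyshev's inequality, there is $L>1$ such that $L^{-1}\sigma\leq\sigma_Q\leq L\sigma$ on most of every cube $Q$. Put $\phi(t)=\min(t,N)^\varepsilon$. Then
\[
|\phi(\sigma)-\phi(\sigma_Q)|\leq G:=(L^\varepsilon-1)\phi(\sigma)\quad\text{on most of }Q.
\]
Lemma \ref{key}, with $p=1$, $F=\phi(\sigma)-\phi(\sigma_{Q_0})$ and $c_Q=\phi(\sigma_Q)-\phi(\sigma_{Q_0})$, gives
\[
\int_{Q_0}\phi(\sigma)\sigma\leq(\sigma_{Q_0})^\varepsilon\sigma(Q_0)+C(L^\varepsilon-1)\int_{Q_0}\phi(\sigma)\sigma,
\]
with $C$ independent of $\varepsilon$, $N$ and $Q_0$. Choose $\varepsilon$ with $C(L^\varepsilon-1)\leq1/2$, absorb the last term, and let $N\to\infty$. \qed

\noindent\emph{Proof of Theorem \ref{mult}:} For $1\leq r<\min(p_1,p_2)$, define $t_j(r)$ by $1/t_j(r)=1/r-1/p_j$. The condition $\vec w\in A_{\vec P/r}$ reads
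\[
\sup_Q\,(v_Q)^{1/p}\prod_{j=1}^2\Big(\big(w_j^{-t_j(r)/p_j}\big)_Q\Big)^{1/t_j(r)}<\infty .
\]
By Lemma \ref{weights}, with $r_0$ in place of $p_0$, the weights $w_j^{-t_j(r_0)/p_j}$ belong to $A_\infty$. Let $\varepsilon$ be the smaller of the two numbers that Lemma \ref{RH} provides for them. Since $r_0<2$, we can choose $p_0>r_0$ so close to $r_0$ that
\[
p_0<\min(2,p_1,p_2),\qquad s-2n/p_0<1,\qquad t_j(p_0)\leq(1+\varepsilon)t_j(r_0)\quad(j=1,2).
\]
H\"older's inequality and Lemma \ref{RH} then show that $\vec w\in A_{\vec P/p_0}$. For this $p_0$, the operator $T_\fm$ satisfies (H1) by Theorem \ref{GSthm} and (H2) by Proposition \ref{H2}. Now (a) follows from Theorem \ref{main}, and (b) from Theorem \ref{comm}. \qed

\end{document}
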